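\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bs}{\backslash}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rad}{\operatorname{Rad}_{\mathrm{am}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\covol}{\operatorname{covol}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
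\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Lattice envelopes without quasi-isometric rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Furman and Sauer described the compactly generated locally compact
groups that contain a given countable group as a lattice, under three
group-theoretic conditions on that group. We give a short proof of their
theorem. It makes no use of quasi-isometric rigidity, the normal subgroup
theorem, strong rigidity, or the topological Tits alternative. The main
point is an averaging argument on the flag variety of a $p$-adic group,
which determines the cocompact envelopes of that group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
We write \textbf{lcsc} for locally compact and second countable, and
\textbf{tdlc} for lcsc and totally disconnected. A closed subgroup $J$ of an
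lcsc group $G$ has \textbf{finite covolume} if $G$ preserves a probability
measure on $G/J$. A discrete subgroup $\Gamma$ of finite covolume is a
\textbf{lattice}, and $G$ is then a \textbf{lattice envelope} of $\Gamma$.
The lattice is \textbf{uniform} if it is cocompact.

Three kinds of examples are represented by
\[
 \SL_2(\bbZ)<\SL_2(\bbR),\qquad
 \SL_2(\bbZ[1/p])<\SL_2(\bbR)\times\SL_2(\bbQ_p),\qquad
 F_2<\Aut(T),
\]
where $T$ is the $4$-regular tree. In the second example one may also
replace $\SL_2(\bbQ_p)$ by the full automorphism group of its Bruhat--Tits
tree. Extending work of Furman~\cite{Furman}, Bader, Furman and
Sauer~\cite{BFS} proved that, for a large class of groups, every compactly
generated envelope is of one of these kinds. The purpose of this paper is to
give a simpler proof of that result.

\subsection{Main result}
A subgroup is \textbf{commensurated} if it is commensurable with each of its
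conjugates. The following conditions come from~\cite{BFS}.

\begin{definition}
Let $\Gamma$ be a countable group.
\begin{itemize}
\item \textbf{(BT)} means that the finite subgroups of $\Gamma$ have bounded
order.
\item \textbf{(Irr)} means that no direct product of two infinite groups is
virtually isomorphic to $\Gamma$.
\item \textbf{(CAF)} means that $\Gamma$ has no infinite subgroup that is
both amenable and commensurated.
\item \textbf{(NbC)} means that in each quotient of $\Gamma$ by a finite
normal subgroup, a normal subgroup $N$ that meets a commensurated subgroup
$M$ trivially is centralized by a finite index subgroup of $M$.
\end{itemize}
\end{definition}

We call a real Lie group \textbf{of non-compact type} if it is connected,
center-free and semi-simple, and has no compact factors. The trivial group
is allowed. Virtual isomorphisms are recalled in \S\ref{sub:virtual}, and
tree extensions in \S\ref{sub:arith}.

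\begin{mthm}[Bader--Furman--Sauer]\label{T:main}\hfill{}\\
Suppose that the countable group $\Gamma$ satisfies \textup{(Irr)},
\textup{(CAF)} and \textup{(NbC)}. Up to virtual isomorphism, each
non-trivial lattice embedding of $\Gamma$ in a compactly generated lcsc
group $G$ is
\begin{enumerate}
\item an irreducible lattice in a Lie group of non-compact type, or
\item an $S$-arithmetic lattice, possibly up to tree extension, or
\item a lattice in a non-discrete tdlc group whose amenable radical is
trivial.
\end{enumerate}
Under the further assumption \textup{(BT)}, the lattice in case \textup{(3)}
is uniform.
\end{mthm}

The tree extensions arise from the next theorem. For $1\le i\le r$ let $k_i$
be a $p$-adic field, that is, a finite extension of some $\bbQ_p$. Let
$\bfH_i$ be a connected, adjoint, absolutely simple, isotropic $k_i$-group,
and let $\bfH_i(k_i)^+$ be the subgroup generated by the unipotent elements.
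Put $\widehat H_i=\bfH_i(k_i)$ if $\bfH_i$ has $k_i$-rank at least two. If
the rank is one, let $\widehat H_i$ be the automorphism group of the
Bruhat--Tits tree. We have closed subgroups
\[
 H^+=\prod\bfH_i(k_i)^+\ <\ H=\prod\bfH_i(k_i)\ <\
 \widehat H=\prod\widehat H_i .
\]

\begin{mthm}[Cocompact envelopes of $p$-adic groups]\label{T:padic}\hfill{}\\
Let $D$ be a tdlc group and $J<D$ a closed cocompact subgroup of finite
covolume. Let $\phi\colon J\to H$ be a proper continuous homomorphism whose
image contains $H^+$. Then $\phi$ extends to a proper continuous
homomorphism $\psi\colon D'\to\widehat H$, where $D'$ is an open subgroup of
finite index in $D$ that contains $J$.
\end{mthm}

\subsection{Relation to earlier work}
To our knowledge the only previous proof of Theorem~\ref{T:main} is the
original one. We keep its frame. The envelope is virtually a product
$L\times D$ of a Lie group and a tdlc group, as observed by
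Burger--Monod~\cite[Theorem~3.3.3]{BM}, and (NbC) is applied to
$\Gamma\cap D$ and $\Gamma\cap(L\times U)$ for a compact open subgroup
$U<D$. The proof is simplified in four places.

First, \cite{BFS} proves that the amenable radical of $G$ is compact by a
theorem that Breuillard--Gelander~\cite{BG} derive from their topological
Tits alternative. We divide only by the amenable radical of the identity
component, and for this Auslander's classical theorem is enough.

Second, \cite{BFS} quotes an arithmeticity theorem for lattices in
$L\times D$ from the companion paper~\cite{BFS-adelic}; see also
Caprace--Monod~\cite[\S5]{CM}. We prove what is needed directly. As in those
papers, the tools are Margulis' commensurator theorem, strong approximation,
and a theorem of Tits and Prasad. Compact generation enters only through the
well-known Lemma~\ref{L:primes}, so we never need it to be inherited by a
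subgroup of finite covolume. Lemma~\ref{L:places} is a version of a lemma
usually attributed to Venkataramana, see~\cite[Lemma~2.8]{LZ}. The graph
argument in Step~4 is taken from~\cite{BFS-adelic}.

Third, \cite{BFS} exploits (Irr) by means of the normal subgroup theorem and
the finiteness of outer automorphism groups of $S$-arithmetic groups, which
rests on strong rigidity. We use the elementary
Proposition~\ref{P:intermediate}(2) instead.

Fourth, the counterpart of Theorem~\ref{T:padic} in~\cite{BFS} is deduced
from the splitting and rigidity theorems of Kleiner--Leeb~\cite{KL}, and
from the theorem of Mosher--Sageev--Whyte~\cite{MSW} or
Carette--Dreesen~\cite{CD}. It is stated there for more general buildings,
which Theorem~\ref{T:main} does not require. Our proof averages over $D/J$
three times: to make $D$ act on the flag variety, to show that it respects
the Bruhat cells, and to show that it respects the trees. The first step
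adapts Furstenberg's results on boundaries of cocompact and of finite
covolume subgroups~\cite{Fu73,Fu81}; see also~\cite[\S5]{Monod} and the
study of relative amenability in~\cite{CM-rel}. Concluding with Tits'
theorem on spherical buildings is Mostow's strategy~\cite{Mostow}, and
recovering the geometry from a measure on pairs of boundary points is an
idea of Sullivan~\cite{Sullivan}. We have not found
Lemmas~\ref{L:random}, \ref{L:panels} and~\ref{L:cut} in the literature.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we fix terminology and prove three lemmas about
locally compact groups. In \S\ref{sec:arith} we describe the groups that lie
between an irreducible lattice and its commensurator. Theorem~\ref{T:main}
is proved in \S\ref{sec:main}, assuming Theorem~\ref{T:padic}. The proof of
Theorem~\ref{T:padic} occupies \S\ref{sec:padic} and does not depend on
\S\ref{sec:main}. No result of~\cite{BFS} or~\cite{BFS-adelic} is assumed.

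\section{Preliminaries on locally compact groups and lattices}
\label{sec:prelim}

\subsection{Virtual isomorphism}\label{sub:virtual}
Two lattice embeddings $\Gamma_i<G_i$, $i=1,2$, are \emph{virtually
isomorphic} if there are open finite index subgroups $G_i'<G_i$, compact
normal subgroups $C_i\triangleleft G_i'$, and a topological isomorphism
$G_1'/C_1\cong G_2'/C_2$ that matches the images of the groups
$\Gamma_i\cap G_i'$. For countable groups one applies this to the embeddings
$\Gamma<\Gamma$. An embedding virtually isomorphic to one of the latter is
\emph{trivial}.

We shall only pass to open subgroups of finite index and to quotients by
compact normal subgroups. Any succession of these two operations is a
virtual isomorphism. Both preserve (Irr), (BT) and compact generation, and
the second also preserves (CAF) and (NbC).

\subsection{Classical results}
We write $\Rad(G)$ for the largest closed normal amenable subgroup of $G$.
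The following facts are used freely. A lattice meets an open subgroup in a
lattice. A proper continuous surjective homomorphism maps lattices to
lattices. A continuous homomorphism of lcsc groups whose image has finite
index is open, and so is the orbit map of a continuous transitive action of
an lcsc group on a locally compact space.

\begin{theorem}[Gleason--Yamabe~\cite{MZ}]\label{T:GY}
If $W$ is locally compact and $W/W^0$ is compact, then some quotient of $W$
by a compact normal subgroup is a Lie group with finitely many components.
In particular, $G^0/\Rad(G^0)$ is a Lie group of non-compact type for every
lcsc group $G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.22 and Chapter~XI]{Ra}}]\label{T:KM}
Let $L$ be a Lie group of non-compact type.
\begin{enumerate}
\item For each lattice $\Delta<L$ there is a decomposition
$L=L_1\times\dots\times L_n$ such that $\Delta\cap L_i$ is an irreducible
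lattice in $L_i$ for every $i$.
\item \textup{(Kazhdan--Margulis)} The covolumes of the lattices in $L$ have
a positive lower bound.
\end{enumerate}
\end{theorem}

\subsection{Three lemmas}
All three are known, and we include the short proofs.

\begin{lemma}\label{L:Auslander}
Let $W$ be an lcsc group with $W/W^0$ compact. Let $\alpha\colon W\to L$ be
a continuous epimorphism with amenable kernel $A$ onto a Lie group of
non-compact type. Then every lattice $\Gamma<W$ meets $A$ in a lattice of
$A$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.13]{Ra} it suffices to show that $\alpha(\Gamma)$ is
discrete. Compact normal subgroups of $W$ lie in $A$, so by
Theorem~\ref{T:GY} we may assume that $W$ is a connected Lie group. Factor
$\alpha$ as $W\to W_1\to W_2\to L$, dividing in turn by the solvable
radical, by the compact factors, and by the center.

Auslander's theorem~\cite[Theorem~8.24]{Ra} says that the closure of the
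image of $\Gamma$ in $W_1$ has solvable identity component. Its image $E$ in
$W_2$ is closed and has the same property. As $E$ has finite covolume, its
Lie algebra is an ideal by Borel's density theorem, and is therefore zero.
So $E$ is a lattice in $W_2$, and its image in the adjoint group $L$ is
discrete~\cite[Corollary~5.17]{Ra}.
\end{proof}

The next lemma is a form of Serre's covolume formula; compare
\cite[Corollary~4.11]{BCGM}.

\begin{lemma}\label{L:cocompact}
Let $L$ be a Lie group of non-compact type, $D$ a tdlc group, and
$\Gamma<L\times D$ a lattice. If the finite subgroups of $\Gamma\cap D$ have
bounded order, then $\Gamma$ has finitely many orbits on $D/U$ for every
compact open subgroup $U<D$.
\end{lemma}

\begin{proof}
The group $L\times D$ is unimodular because it has a lattice. Give $U$ mass
one. The orbits of $L\times U$ on $\Gamma\bs(L\times D)$ correspond to the
$\Gamma$-orbits on $D/U$. The orbit corresponding to $gU$ has measure
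\[
 \covol(\Delta_g)\,\big/\,|\Gamma\cap gUg^{-1}|,
\]
where $\Delta_g$ is the projection of $\Gamma\cap(L\times gUg^{-1})$ to $L$.
These numbers have a finite sum, and by Theorem~\ref{T:KM}(2) they have a
positive lower bound.
\end{proof}

\begin{lemma}[{cf.~\cite[\S4]{CRW}}]\label{L:primes}
Let $D$ be a compactly generated tdlc group and $U<D$ a compact open
subgroup. There is a finite set of primes that contains every prime divisor
of the size of every orbit on $D/U$ of every subgroup of $U$.
\end{lemma}

\begin{proof}
Choose a compact symmetric generating set $\Omega=U\Omega U$, and join $gU$
to $g'U$ when $g^{-1}g'\in\Omega$. This makes $D/U$ a connected graph of
finite degree $d$, on which $D$ acts. Let $F_n$ be the finite permutation
group that $U$ induces on the ball of radius $n$ around the base vertex.
Then $F_0$ is trivial, and the kernel of $F_{n+1}\to F_n$ embeds in a power
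of $\Sym(d)$. So no prime greater than $d$ divides $|F_n|$. Each orbit in
question has size dividing some $|F_n|$.
\end{proof}

\section{Arithmetic lattices and their commensurators}\label{sec:arith}

\subsection{Arithmetic lattices and tree extensions}\label{sub:arith}

\begin{setup}\label{setup}
Let $K$ be a number field with ring of integers $\calO$, and let
$\bfH<\GL_m$ be a connected, adjoint, absolutely simple $K$-group. For a
finite set $S$ of places put
\[
 \bfH_S=\prod_{v\in S}\bfH(K_v),\qquad \bfH_S^+=\prod_{v\in S}\bfH(K_v)^+ .
\]
We embed $\bfH(K)$ diagonally in $\bfH_S$. Its subgroup $\bfH(\calO[S])$
consists of the elements that lie in $\bfH(\calO_v)$ for all finite places
$v\notin S$. Let $S^\infty$ be the set of archimedean places at which $\bfH$
is isotropic, and assume that it is non-empty. Then $\bfH^+_{S^\infty}$ is
the identity component of $\bfH_{S^\infty}$. We call $S$ \emph{compatible}
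if $S=S^\infty\cup S^\fin$, where $S^\fin$ is a non-empty set of finite
places at which $\bfH$ is isotropic.
\end{setup}

\begin{definition}
Let $S$ be compatible. Let $\widehat\bfH_S$ be obtained from $\bfH_S$ by
replacing each non-archimedean factor of rank one by the automorphism group
of its Bruhat--Tits tree. A \emph{tree extension} is a closed subgroup
$H^*<\widehat\bfH_S$ containing $\bfH_S^+$. A subgroup of $H^*$ that is
commensurable with $\bfH(\calO[S])$ is an \emph{$S$-arithmetic lattice up to
tree extension}.
\end{definition}

\subsection{Classical results}
The first of these is the deepest result that we use.

\begin{theorem}[{Margulis~\cite[Theorem~IX.6.5]{Ma}, Borel~\cite{Borel}}]
\label{T:Margulis}
Let $\Delta$ be an irreducible lattice in a Lie group $L$ of non-compact
type, and suppose that $\Delta$ has infinite index in its commensurator.
Then there are $K$ and $\bfH$ as in Setup~\ref{setup} and an identification
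$L=\bfH^+_{S^\infty}$ under which $\Delta$ is commensurable with
$\bfH(\calO)$ and the commensurator of $\Delta$ is $\bfH(K)\cap L$.
\end{theorem}

The next statement is strong approximation for the simply connected cover of
$\bfH$, pushed forward by the covering map, which is open on $K_v$-points.

\begin{theorem}[{\cite[Theorem~7.12]{PR}}]\label{T:SA}
In Setup~\ref{setup}, let $T$ be a finite set of finite places. Every
subgroup of $\bfH(K)$ commensurable with $\bfH(\calO)$ has compact open
closure in $\bfH_T$.
\end{theorem}

\begin{theorem}[{\cite[I.1.5.6 and \S I.2.3]{Ma}, \cite{Prasad}}]
\label{T:simple}
Let $\bfH$ be a connected, adjoint, absolutely simple group over a $p$-adic
field $k$. Then $\bfH(k)$ is compactly generated, and it is compact exactly
when $\bfH$ is anisotropic. If $\bfH$ is isotropic, then $\bfH(k)^+$ is an
open subgroup of finite index. It is contained in every unbounded open
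subgroup, and in every non-trivial subgroup that it normalizes.
\end{theorem}

Here \emph{bounded} means relatively compact. Applying the last sentence to
a normalizer gives the form in which we mostly use this theorem.

\begin{corollary}\label{C:open}
If an open subgroup $V<\bfH(k)$ is normalized by an unbounded subgroup, then
$\bfH$ is isotropic and $V$ contains $\bfH(k)^+$. In particular, $V$ is not
compact.
\end{corollary}

\subsection{Intermediate groups}

\begin{lemma}\label{L:places}
In Setup~\ref{setup}, let $\Lambda<\bfH(K)\cap\bfH^+_{S^\infty}$ contain a
finite index subgroup $\Delta$ of $\bfH(\calO)$. Suppose that the set $T$ of
finite places at which $\Lambda$ is unbounded is finite, and put
$S=S^\infty\cup T$. Then the closure $E$ of $\Lambda$ in $\bfH_T$ contains
$\bfH_T^+$, and $\Lambda$ is commensurable with $\Sigma=\bfH(\calO[S])$.
\end{lemma}

\begin{proof}
The closure $V$ of $\Delta$ in $\bfH_T$ is compact and open. So for $v\in T$
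the group $E\cap\bfH(K_v)$ is open in $\bfH(K_v)$, and $\Lambda$ normalizes
it. By Corollary~\ref{C:open}, $E$ contains $\bfH_T^+$. Hence $E$ has finite
index in $\bfH_T$ and is compactly generated.

We note that a group generated by $\Delta$ and finitely many elements of
$\bfH(K)$ lies in $\bfH(\calO_v)$ for almost all $v$. Consequently, if such
a group is bounded at all finite places outside a set $S'$, then it meets
$\bfH(\calO[S'])$ in a subgroup of finite index.

The group $\Lambda_0=\Lambda\cap V$ is bounded at every finite place. By the
preceding remark, for each finite set $F\subset\Lambda_0$ the group
$\langle\Delta,F\rangle$ is a lattice in $\bfH^+_{S^\infty}$ containing
$\Delta$. Theorem~\ref{T:KM}(2) bounds the index
$[\langle\Delta,F\rangle:\Delta]$ independently of $F$. Therefore
$[\Lambda_0:\Delta]<\infty$.

Choose a finite set $F\subset\Lambda$ that generates $E$ together with $V$.
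Then $\langle\Lambda_0,F\rangle$ is dense in $E$, so it meets $\lambda V$
for each $\lambda\in\Lambda$, and hence it equals $\Lambda$. Thus $\Lambda$
is generated by $\Delta$ and finitely many elements. By the remark again,
$\Lambda_1=\Lambda\cap\Sigma$ has finite index in $\Lambda$.

Finally, the closure $E_1$ of $\Lambda_1$ contains $V$ and has finite index
in $\bfH_T$. By density, $\Sigma\cap E_1=\Lambda_1\cdot(\Sigma\cap V)$. As
$\Sigma\cap V$ is commensurable with $\bfH(\calO)$, it contains $\Delta$
with finite index. So $\Lambda_1$ has finite index in $\Sigma\cap E_1$, and
therefore in $\Sigma$.
\end{proof}

\begin{proposition}\label{P:intermediate}
Let $\Delta$ be an irreducible lattice in a Lie group $L$ of non-compact
type, and let $\Delta<\Lambda<L$. Suppose that the indices
$[\Delta:\Delta\cap\lambda\Delta\lambda^{-1}]$, $\lambda\in\Lambda$, are
finite and that only finitely many primes divide any of them.
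\begin{enumerate}
\item Either $[\Lambda:\Delta]<\infty$, or there are $K$, $\bfH$, a
compatible set $S$, and an identification $L=\bfH^+_{S^\infty}$ with the
following properties: $\Lambda<\bfH(K)$; the groups $\Delta$ and $\Lambda$
are commensurable with $\bfH(\calO)$ and $\bfH(\calO[S])$ respectively; and
the closure of $\Lambda$ in $\bfH_{S^\fin}$ contains $\bfH^+_{S^\fin}$.
\item Every normal subgroup of $\Lambda$ that contains a finite index
subgroup of $\Delta$ has finite index in $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $[\Lambda:\Delta]=\infty$. Theorem~\ref{T:Margulis}
provides $K$ and $\bfH$ with $\Lambda<\bfH(K)$.

Let $v$ be a finite place whose residue characteristic $p$ divides none of
the given indices. The closure $V$ of $\Delta$ in $\bfH(K_v)$ is compact and
open, so it has an open normal pro-$p$ subgroup $V_0$. For
$\lambda\in\Lambda$ the index
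\[
 [V:V\cap\lambda V\lambda^{-1}]=[\Delta:\Delta\cap\lambda V\lambda^{-1}]
\]
divides $[\Delta:\Delta\cap\lambda\Delta\lambda^{-1}]$. It is thus prime to
$p$, which forces $V_0<\lambda V\lambda^{-1}$. Hence
$\bigcap_\lambda\lambda V\lambda^{-1}$ is a compact open subgroup normalized
by $\Lambda$. By Corollary~\ref{C:open}, $\Lambda$ is bounded at $v$.

So the set $S^\fin$ of finite places at which $\Lambda$ is unbounded is
finite, and Lemma~\ref{L:places} applies. The set $S^\fin$ is non-empty
because $[\Lambda:\Delta]=\infty$, and $\bfH$ is isotropic at its places.
This proves (1).

Let $\Lambda'\triangleleft\Lambda$ be as in (2). For $v\in S^\fin$ its
closure in $\bfH(K_v)$ is open and normalized by $\Lambda$, so it is not
compact. Thus $\Lambda'$ is unbounded at the same places as $\Lambda$. By
Lemma~\ref{L:places}, it too is commensurable with $\bfH(\calO[S])$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{sec:main}

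\subsection*{Step 1. Splitting off the identity component}
The group $R=\Rad(G^0)$ is normal in $G$, and $L=G^0/R$ is of non-compact
type. Let $D$ be the centralizer of $L$ in $G/R$. The inner automorphisms
form an open subgroup of finite index in $\Aut(L)$. The elements of $G/R$
that act on $L$ by inner automorphisms therefore form an open normal
subgroup of finite index, and this subgroup is $L\times D$. The group $D$ is
normal in $G/R$, totally disconnected, and compactly generated.

Let $U<D$ be a compact open subgroup. Its conjugates in $G/R$ are again
compact open subgroups of $D$, so both $U$ and $L\times U$ are commensurated
in $G/R$. Let $A$ and $W$ be their respective preimages in $G$. Then $W$ is
open, $W/G^0$ is compact, $A$ is amenable, and $W/A=L$. By
Lemma~\ref{L:Auslander}, $\Gamma\cap A$ is a lattice in $A$. It is amenable
and commensurated in $\Gamma$, hence finite by (CAF). So $A$ is compact, and
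so is $R$.

From now on we replace $G$ by $G/R$ and $\Gamma$ by its image.

\subsection*{Step 2. The case where $L$ is trivial}
Here $G=D$. The subgroup $O=\Rad(G)\,U$ is open, amenable and commensurated.
By (CAF) its lattice $\Gamma\cap O$ is finite, so $O$ and $\Rad(G)$ are
compact. The tdlc group $G/\Rad(G)$ has trivial amenable radical, and it is
not discrete because the embedding is non-trivial. This is case (3). If
$\Gamma$ has (BT), then Lemma~\ref{L:cocompact}, applied to $G/\Rad(G)$,
shows that the lattice is uniform.

In the remaining steps $L$ is non-trivial.

\subsection*{Step 3. Irreducibility and finiteness of the kernel}
Choose $U$ so small that $\Gamma\cap U=\{1\}$, and put
\[
 N=\Gamma\cap D,\qquad M=\Gamma\cap(L\times U).
\]
Then $N$ is normal in $\Gamma$, $M$ is commensurated, and $M\cap N=\{1\}$.
By (NbC), a finite index subgroup of $M$ centralizes $N$. By (CAF), the
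center $F$ of $N$ is finite. These two conditions will not be used again, so
we now replace $G$ by $L\times D$ and $\Gamma$ by $\Gamma\cap(L\times D)$.
This does not change $M$ or $N$.

Let $\alpha$ and $\delta$ be the projections to $L$ and $D$. Put
$\Lambda=\alpha(\Gamma)$ and $\Delta=\alpha(M)$. Then $\Delta$ is a lattice
in $L$, isomorphic to $M$. Write $L=L_1\times\dots\times L_n$, where each
$\Delta_i=\Delta\cap L_i$ is an irreducible lattice in $L_i\neq\{1\}$. Let
$\Lambda_i$ be the projection of $\Lambda$ to $L_i$.

We claim that Proposition~\ref{P:intermediate} applies to
$\Delta_i<\Lambda_i$. Let $M_i=M\cap\alpha^{-1}(L_i)$, so that
$\alpha(M_i)=\Delta_i$. Take $\gamma\in\Gamma$, and let $\lambda$ be its
coordinate in $L_i$. The stabilizer in $M_i$ of the point
$\delta(\gamma)U\in D/U$ is
\[
 M_i\cap\gamma M\gamma^{-1}=M_i\cap\gamma M_i\gamma^{-1},
\]
and $\alpha$ maps it into $\Delta_i\cap\lambda\Delta_i\lambda^{-1}$. So
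$[\Delta_i:\Delta_i\cap\lambda\Delta_i\lambda^{-1}]$ divides the size of an
orbit of $\delta(M_i)<U$ on $D/U$. The claim follows from
Lemma~\ref{L:primes}.

Let $Z\triangleleft\Gamma$ be the centralizer of $N$. The group
$Z_i=\alpha(Z)\cap L_i$ is normal in $\Lambda_i$ and contains a finite index
subgroup of $\Delta_i$. By Proposition~\ref{P:intermediate}(2) it has finite
index in $\Lambda_i$. Since
\[
 \prod Z_i\ <\ \Lambda\ <\ \prod\Lambda_i,
\]
the group $\prod Z_i$ has finite index in $\Lambda$. Put
$Z'=Z\cap\alpha^{-1}(\prod Z_i)$. Then $Z'N$ has finite index in $\Gamma$.
The groups $Z'$ and $N$ commute and intersect in $F$, so
\[
 Z'N/F\ \cong\ Z_1\times\dots\times Z_n\times N/F .
\]
Each $Z_i$ is infinite. Hence (Irr) implies that $n=1$ and that $N$ is
finite.

\subsection*{Step 4. Recognizing the embedding}
Let $J$ be the closure of $\delta(\Gamma)$ in $D$. It has finite covolume,
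as one sees by pushing the invariant measure on $G/\Gamma$ forward to $D/J$.
Since $N$ is finite, it is cocompact by Lemma~\ref{L:cocompact}. Since
$n=1$, Proposition~\ref{P:intermediate}(1) applies to $\Delta<\Lambda$ and
leaves two cases.

\subsubsection*{Case (i): $\Delta$ has finite index in $\Lambda$}\hfill{}\\
Then $M$ has finite index in $\Gamma$, so $J$ is compact, and so is $D$.
Dividing by $D$ we obtain the irreducible lattice $\Lambda<L$. This is
case~(1).

\subsubsection*{Case (ii): $\Lambda$ is commensurable with
$\bfH(\calO[S])$}\hfill{}\\
Put $H=\bfH_{S^\fin}$, and let $\iota\colon\Lambda\to H$ be the diagonal
embedding. Let $Y<J\times H$ be the closure of the group
\[
 \{(\delta(\gamma),\iota\alpha(\gamma)):\gamma\in\Gamma\}.
\]
Both projections of $Y$ are proper. Indeed, $Y\cap(U\times H)$ is the
closure of the image of $M$, which is compact because $\iota(\Delta)$ is
bounded. Likewise, if $V<H$ is a compact open subgroup, then
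$Y\cap(J\times V)$ is the closure of the image of $(\iota\alpha)^{-1}(V)$.
This group is commensurable with $M$, because $\iota^{-1}(V)$ is
commensurable with $\bfH(\calO)$ and $N$ is finite. So $Y\cap(J\times V)$ is
compact as well.

The projections of $Y$ are therefore closed. The first is $J$, and the
second contains $H^+$. The kernel of $Y\to J$ is a compact subgroup of $H$
normalized by $H^+$, so it is trivial by Theorem~\ref{T:simple}. Thus $Y$ is
the graph of a proper continuous homomorphism $\phi\colon J\to H$ whose
image contains $H^+$, and $\phi\delta=\iota\alpha$ on $\Gamma$.

Theorem~\ref{T:padic} extends $\phi$ to a proper homomorphism
$\psi\colon D'\to\widehat H$. The subgroup $L\times D'$ is open of finite
index in $G$ and contains $\Gamma$. The map $\mathrm{id}\times\psi$ sends it
with compact kernel onto $L\times\psi(D')$, which is a closed subgroup of
$\widehat\bfH_S$ containing $\bfH_S^+$. It sends $\Gamma$ onto the
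diagonally embedded group $\Lambda$. This is case (2), and
Theorem~\ref{T:main} is proved.\qed

\section{Proof of Theorem~\ref{T:padic}}\label{sec:padic}

\subsection*{The flag variety}
We recall some structure theory; see~\cite{BT,Tits74,Tits79}. Let $P_H$ be
the product of the groups of rational points of minimal parabolic subgroups
of the $\bfH_i$. It is amenable. The space
\[
 B=H/P_H=B_1\times\dots\times B_r
\]
is compact and metrizable, and $H^+$ acts transitively on it. Denote its
base point by $b_0$. The finitely many orbits of $P_H$ on $B$ are the
\emph{Bruhat cells}. One of them is $\{b_0\}$, the others are infinite, and
one is dense.

Each cell is an orbit of the unipotent radical of $P_H$, and it contains a
point fixed by a given maximal split torus of $P_H$. Some element of this
torus contracts the unipotent radical, and a power of that element lies in
$H^+$. Conjugating it by the unipotent radical, we obtain:
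\begin{equation}\label{eq:contract}
\parbox{0.8\textwidth}{For each $x\in B$ there is $a\in P_H\cap H^+$ such
that $ax=x$ and $a^ny\to x$ for all $y$ in the cell of $x$.}
\end{equation}

The space $B$ is the chamber set of a spherical building. For each simple
reflection $s$ it is partitioned into \emph{$s$-panels}. These are the
$H^+$-translates of the $s$-panel $\Pi_s$ through $b_0$, which is closed and
is a union of two cells. Two chambers have the same coordinate in $B_i$ if
and only if they are connected by a chain of panels whose types belong to
the other factors.

The group $\widehat H_i$ acts faithfully and continuously on $B_i$. If
$\bfH_i$ has rank one, then $B_i$ is the space of ends of the Bruhat--Tits
tree $T_i$. This tree is locally finite with all degrees at least three, and
$\bfH_i(k_i)^+$ is transitive on ordered pairs of distinct ends. In higher
rank we use the following.

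\begin{theorem}[{Tits~\cite[5.8--5.10]{Tits74}}]\label{T:Tits}
If $\bfH_i$ has $k_i$-rank at least two, then $\bfH_i(k_i)$ has finite index
in the automorphism group of the spherical building with chamber set $B_i$.
\end{theorem}

Indeed, Tits shows that all automorphisms come from automorphisms of the
algebraic group and of the field, and a $p$-adic field has only finitely
many automorphisms.

Let $J$ act on $B$ through $\phi$, and let $P=\phi^{-1}(P_H)$ be the
stabilizer of $b_0$. Then $B=J/P$. The group $P$ is amenable and cocompact
in $D$, it preserves every cell, and the element $a$
in~\eqref{eq:contract} can be taken in $P$. Let $\omega$ be the
$D$-invariant probability measure on $D/J$. It has full support.

\subsection*{Step 1. Invariant random closed sets}
Let $\calF$ be the compact space of non-empty closed subsets of $B$, with
the Hausdorff metric. Let $\calF_0\subset\calF$ be the finite set of those
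that are unions of cells.

\begin{lemma}\label{L:random}
Every $P$-invariant probability measure $\nu$ on $\calF$ is concentrated on
$\calF_0$. In particular, the Dirac mass at $b_0$ is the only $P$-invariant
probability measure on $B$.
\end{lemma}

\begin{proof}
Let $C$ be a cell, let $x\in C$, and let $a\in P$ be as
in~\eqref{eq:contract}. Let $O$ be an open neighborhood of $x$. If
$Z\in\calF$ meets $C$, then $a^nZ$ meets $O$ for all large $n$. By Fatou's
lemma and invariance,
\[
 \nu\{Z:Z\cap C\ne\emptyset\}\le
 \liminf_n\nu\{Z:a^nZ\cap O\ne\emptyset\}=\nu\{Z:Z\cap O\ne\emptyset\}.
\]
As $O$ shrinks to $x$, the right side decreases to $\nu\{Z:x\in Z\}$. So
almost every $Z$ that meets $C$ contains $x$. Letting $x$ run over a
countable dense subset of $C$, we see that almost every $Z$ that meets $C$
contains $C$. For the last assertion, regard the points of $B$ as
singletons.
\end{proof}

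\subsection*{Step 2. The action of $D$ on the flag variety}

\begin{lemma}\label{L:boundary}
There is a closed subgroup $Q<D$ with $D=JQ$ and $Q\cap J=P$.
\end{lemma}

\begin{proof}
The space $X=D/P$ is compact. Let $\mathcal C$ be a minimal non-empty closed
convex $D$-invariant subset of $\Prob(X)$. As $P$ is amenable, it fixes some
$c\in\mathcal C$. Let $Q$ be the stabilizer of $c$ in $D$.

We first show that $D=JQ$. The orbit $Jc$ is compact. For a real function
$f\in C(X)$ and $g\in D$ put
\[
 \sigma(f)=\max_{\mu\in\mathcal C}\mu(f),\qquad
 \tau_g(f)=\max_{\mu\in gJc}\mu(f),\qquad
 \tau(f)=\int_{D/J}\tau_g(f)\,d\omega(gJ).
\]
The functional $\tau$ is sublinear and $D$-invariant, and $\tau\le\sigma$.
By the Hahn--Banach theorem, the linear functionals dominated by $\tau$ form
a non-empty closed convex $D$-invariant subset of $\mathcal C$. This subset
is all of $\mathcal C$, so $\tau=\sigma$. Now $\tau_g(f)$ is continuous in
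$g$ and at most $\sigma(f)$, and $\omega$ has full support. Hence
$\tau_1(f)=\sigma(f)$ for all $f$, which means that $\mathcal C$ is the
closed convex hull of $Jc$. By Milman's converse to the Krein--Milman
theorem, all extreme points of $\mathcal C$ lie in $Jc$. They form a
non-empty $D$-invariant set, so $Dc=Jc$, and $D=JQ$.

It remains to show that $Q\cap J$ fixes $b_0$. Let $U<D$ be a compact open
subgroup. Since $P$ is amenable, there are probability vectors
$\xi_n\in\ell^1(D/U)$ with $\|p\xi_n-\xi_n\|_1\to0$ for every $p\in P$.
Choose a Borel section $s\colon X\to D$ and put
$\eta_n=\int_Xs(x)\xi_n\,dc(x)$. Let $q\in Q$. Then $q$ preserves $c$, and
$s(qx)^{-1}qs(x)\in P$ for all $x$. By dominated convergence,
\[
 \|q\eta_n-\eta_n\|_1\le
 \int_X\bigl\|s(qx)^{-1}qs(x)\xi_n-\xi_n\bigr\|_1\,dc(x)\longrightarrow0 .
\]
The stabilizers of the $J$-action on $D/U$ are compact, so there is a
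$J$-equivariant map $\beta\colon D/U\to\Prob(B)$. Any weak limit point of
the measures $\sum_y\eta_n(y)\beta(y)$ is invariant under $Q\cap J$, which
contains $P$. By Lemma~\ref{L:random} this limit is the Dirac mass at $b_0$.
\end{proof}

The lemma gives homeomorphisms
\[
 B=J/P\cong D/Q\qquad\text{and}\qquad Q/P\cong D/J .
\]
By the first, the action of $J$ on $B$ extends to a continuous action of
$D$. By the second, $Q/P$ is compact and carries a $Q$-invariant probability
measure of full support.

\subsection*{Step 3. Invariance of the spherical building}

\begin{lemma}\label{L:panels}
There is an open subgroup $D_0<D$ of finite index that contains $J$ and
permutes the $s$-panels for every $s$.
\end{lemma}

\begin{proof}
For $Z\in\calF_0$ the map $Q/P\to\calF$, $qP\mapsto qZ$, is continuous and
equivariant. By Lemma~\ref{L:random} it takes almost all its values in the
finite set $\calF_0$. As the measure has full support, it takes all its
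values there. We obtain a continuous homomorphism
$\theta\colon Q\to\Sym(\calF_0)$ that is trivial on $P$.

Extend $\theta$ to a continuous map on $D=JQ$ by $\theta(hq)=\theta(q)$.
Then $\theta(hgq)=\theta(g)\theta(q)$ for $h\in J$, $g\in D$ and $q\in Q$.
We claim that also
\begin{equation}\label{eq:theta}
 \theta(gh)=\theta(g)\qquad(g\in D,\ h\in J).
\end{equation}
The formula $f(Jg,hb_0)=\theta(gh)$ defines a continuous function on the
compact space $J\bs D\times B$. It takes finitely many values and satisfies
$f(zh^{-1},hb)=f(z,b)$ for $h\in J$. By uniform continuity, $f(z,b)=f(z,b')$
whenever $b$ and $b'$ are close enough, uniformly in $z$. Let $x$ and $y$
lie in the same cell, and let $a\in P$ be as in~\eqref{eq:contract}. For
large $n$,
\[
 f(z,y)=f(za^{-n},a^ny)=f(za^{-n},x)=f(z,x).
\]
So $f(z,\cdot)$ is constant on the dense cell, and hence on $B$. This
proves~\eqref{eq:theta}.

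It follows that $\theta(g\cdot hq)=\theta(g)\theta(hq)$, so $\theta$ is a
homomorphism on $D$. Let $D_0$ be its kernel. Given $g\in D_0$ and $h\in J$,
write $gh=h'q$ with $h'\in J$ and $q\in Q$. Then $\theta(q)=1$, and
$\Pi_s\in\calF_0$, so $g(h\Pi_s)=h'\Pi_s$.
\end{proof}

Consequently, the action of $D_0$ on $B$ is a product of continuous actions
on the factors $B_i$, each by automorphisms of the spherical building. In
rank one the last property is empty, and we need a further argument.

\subsection*{Step 4. Invariance of the trees}
Let $T$ be a locally finite tree with all degrees at least three. The
\emph{shadow} of an oriented edge is the set of ends towards which it
points. There is an $\Aut(T)$-invariant Radon measure $m$ on the space of
ordered pairs of distinct ends, defined as follows. For a non-backtracking
path $x_0,\dots,x_n$ with $n\ge1$, the set of pairs whose geodesic traverses
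this path in the given direction has mass
\begin{equation}\label{eq:measure}
 \prod_{0<j<n}\frac1{\deg(x_j)-1}.
\end{equation}
These masses are consistent under prolonging the path at either end. The
measure $m$ is symmetric and has full support.

\begin{lemma}\label{L:cut}
Let $A$ be a non-empty proper clopen subset of $\partial T$. Then
$m(A\times A^c)\ge1$, with equality if and only if $A$ is a shadow.
Consequently, every homeomorphism of $\partial T$ that preserves $m$ is
induced by an automorphism of $T$.
\end{lemma}

\begin{proof}
Shadows give equality, by the case $n=1$ of~\eqref{eq:measure}. For a
general $A$, fix a root of $T$. Only finitely many vertices have ends of
both $A$ and $A^c$ below them. Let $x$ be one that is farthest from the
root, and let $q+1\ge3$ be its degree. We can number the shadows
$E_0,\dots,E_q$ of the edges leaving $x$ so that, for some $1\le j\le q-1$,
\[
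 E_1,\dots,E_j\subset A\qquad\text{and}\qquad E_{j+1},\dots,E_q\subset A^c.
\]
By~\eqref{eq:measure}, $m(E_k\times E_l)=1/q$ for $k\neq l$. Moreover, for
clopen $Y\subset E_0$ the number $t(Y)=m(Y\times E_k)$ is the same for all
$k\ge1$. With $A_0=E_0\cap A$ and $A_0'=E_0\cap A^c$ we get
\[
 m(A\times A^c)=\frac{j(q-j)}q+(q-j)\,t(A_0)+j\,t(A_0')+m(A_0\times A_0').
\]
The first term is at least $(q-1)/q$. The next two add up to at least
$t(E_0)=1/q$. So the sum is at least $1$, and equality forces $A_0$ or
$A_0'$ to be empty. In that case $A$ is the union of $l$ of the sets $E_k$,
and $m(A\times A^c)=l(q+1-l)/q$. This equals $1$ only for $l=1$ and $l=q$,
and then $A$ is a shadow.

A homeomorphism that preserves $m$ therefore permutes the shadows. Oriented
edges correspond bijectively to shadows, and reversing an edge corresponds
to taking the complement. One edge continues another without backtracking
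exactly when its shadow is maximal among the shadows properly contained in
that of the other. So the homeomorphism comes from an automorphism of $T$.
\end{proof}

Now let $\bfH_i$ have rank one, and let $m$ be the measure associated with
$T_i$. It is $J$-invariant. Since $D_0/J$ is compact, the average
\[
 \bar m=\int_{D_0/J}g_*m\;d\omega(gJ)
\]
is a non-zero $D_0$-invariant Radon measure. But $J$ is transitive on pairs
of distinct ends, and a homogeneous space has at most one invariant Radon
measure up to scaling. So $\bar m$ is a multiple of $m$, and $D_0$ preserves
$m$. By Lemma~\ref{L:cut}, $D_0$ acts on $B_i$ by automorphisms of $T_i$.

\subsection*{Step 5. Conclusion}
Let $D'$ consist of the elements of $D_0$ that act on $B$ as some element of
$\widehat H$. This subgroup contains $J$, and it has finite index by Step~4
and Theorem~\ref{T:Tits}. As $\widehat H$ acts faithfully, we obtain a
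homomorphism $\psi\colon D'\to\widehat H$ extending $\phi$. Its graph
\[
 \{(g,y)\in D_0\times\widehat H:\ gb=yb\text{ for all }b\in B\}
\]
is a closed subgroup of $D_0\times\widehat H$. The projection of the graph
to $D_0$ is injective and its image $D'$ has finite index, so this
projection is open. Hence $D'$ is open and $\psi$ is continuous. Finally,
$\psi$ is proper because its restriction to the cocompact subgroup $J$ is
proper. This proves Theorem~\ref{T:padic}.\qed

\end{document}
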